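\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue}

\numberwithin{equation}{section}

\DeclareMathOperator{\proj}{proj}
\newcommand{\Fav}{\operatorname{Fav}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Favard length of random disc-like Cantor sets]{A short proof of the sharp Favard length estimate for random disc-like Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Averaging the lengths of the orthogonal projections of a planar set gives its Favard length. Chang, D\k{a}browski, and Del Nin determined, up to absolute constants, how the expected Favard length decays for randomly rotated non-homogeneous four corner Cantor sets. We give a short, self-contained proof of their theorem. The upper and lower bounds both follow from one estimate for the overlap of four sibling pieces. In particular, the proof uses no Riesz energy, no capacity, and no projection theorem.
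\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Favard length and its decay}

For $\theta\in[0,\pi]$ and $x\in\R^2$, let $\proj_\theta(x)=x\cdot(\cos\theta,\sin\theta)$. Writing $|\cdot|$ for Lebesgue measure on $\R$, the \emph{Favard length} of a compact set $E\subset\R^2$ is
\[
\Fav(E)=\int_0^\pi|\proj_\theta(E)|\,d\theta.
\]
Let $E(r)$ be the closed $r$-neighborhood of $E$. If $\Fav(E)=0$, then $\Fav(E(r))\to0$ as $r\to0$, and one would like to know how fast.

The standard source of lower bounds is a theorem of Mattila \cite{mattila}: up to an absolute constant, the Favard length of a compact set is at least its Riesz $1$-capacity. For the $n$th generation of the four corner Cantor set this gives a lower bound of order $1/n$, which Bateman and Volberg \cite{bv} showed is not sharp. Randomness changes the picture. Peres and Solomyak \cite{ps} found a random grid construction for which $1/n$ is the correct order in expectation, and Chang, Shmerkin, and Suomala \cite{css} proved almost sure results for a wide class of such constructions.

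\subsection{Random disc-like Cantor sets}

Call a sequence of radii $(r_k)_{k\ge0}$ \emph{admissible} if $0\le r_{k+1}\le\frac13r_k$ for all $k$. Let $K_0$ be a closed disc of radius $r_0$. To obtain $K_{k+1}$ from $K_k$, replace each disc by four equally spaced discs of radius $r_{k+1}$ that touch its boundary from the inside. Put $K=\bigcap_kK_k$. Each replacement involves the choice of an angle, which we make uniformly at random in one of two ways.

\begin{itemize}
\item \textbf{Synchronized model:} The discs of one generation share an angle, and different generations are independent.
\item \textbf{Independent model:} Each disc has its own angle, and all the angles are independent.
\end{itemize}

Formal definitions are in Section~\ref{sec:def}. When $r_k=4^{-k}$, the bound $\E\Fav(K_n)\le C/n$ is due to Zhang \cite{zhang} in the first model and to Vardakis and Volberg \cite{vv} in the second. General radii are the subject of the main theorem of Chang, D\k{a}browski, and Del Nin \cite[Theorem 1.3]{cdd}.

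\begin{theorem}[Chang--D\k{a}browski--Del Nin]\label{thm:main}
Let $(r_k)_{k\ge0}$ be admissible. In each of the two models, and for every $n\ge0$,
\begin{align}
\label{eq:main-Kn}
\E[\Fav(K_n)]&\approx\left(\sum_{k=0}^n\frac1{4^kr_k}\right)^{-1},\\
\label{eq:main-Kr}
\E[\Fav(K(r))]&\approx\left(\sum_{k=0}^{n-1}\frac1{4^kr_k}+\frac1{4^nr}\right)^{-1}
\qquad\text{for all }r\in[r_n,r_{n-1}].
\end{align}
\end{theorem}

\begin{remark}\label{rem:conventions}
Here $\approx$ means comparability with absolute constants. As in \cite{cdd}, we set $r_{-1}=\infty$, so that \eqref{eq:main-Kr} covers all real $r\ge r_0$, and radii may vanish. If $r_n=0$ in \eqref{eq:main-Kn}, or $r=0$ in \eqref{eq:main-Kr}, then the set on the left is finite and both sides are zero (with $1/0=\infty$ and $1/\infty=0$). We set these two trivial cases aside.
\end{remark}

\subsection{The new proof}

In \cite{cdd} the two halves of Theorem~\ref{thm:main} have unrelated proofs. The lower bound combines Mattila's theorem with density and energy estimates for the natural measure on $K_n$. The upper bound comes from a quadratic recursive inequality, which is solved by comparison with a discrete Bernoulli equation. Two auxiliary Cantor sets then transfer the bounds from $K_n$ to $K(r)$.

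We deduce the whole theorem from one lemma. Let $L$ be the length of the projection of the part of the set belonging to a disc of generation $k$, and let $S$ be the sum of the corresponding lengths for its four children. Lemma~\ref{lem:overlap} estimates from both sides the average length $S-L$ lost to overlaps. We insert this estimate into the identity
\begin{equation}\label{eq:identity}
\frac1x=\frac1y+\frac{y-x}{xy}.
\end{equation}
The choice $(x,y)=(L,S)$ gives the lower bound, and the choice $(x,y)=(\E L,\E S)$ gives the upper bound. Each choice yields a \emph{linear} recursive inequality, whose iteration is the sum in Theorem~\ref{thm:main}. The same computation treats $K_n$ and $K(r)$.

We prove the lemma in Section~\ref{sec:overlap} and the theorem in Section~\ref{sec:proof}.

\begin{remark}[Relation to earlier arguments]
Freezing the later generations and bounding the average overlap of two siblings from below is Zhang's idea \cite[Section 3]{zhang}. The upper bounds of \cite{vv} and \cite[Section 4]{cdd} follow the same strategy, and the left inequality of Lemma~\ref{lem:overlap}, together with \eqref{eq:correlation}, is essentially contained in \cite{cdd}. Passing to reciprocals is a classical device for survival probabilities of branching processes (see the shape function in \cite[Section 3]{kersting}), and is related to Lyons's resistance estimate for percolation on trees \cite{lyons}. Liu, Chen, and Zhang \cite[Lemma 4.2]{lcz} recently used a similar step to bound the expected length of a union of independently shifted sets from above by a tree capacity; their matching lower bound uses energy. Bongers \cite{bongers} obtained other lower bounds for Favard length without energy, by different methods.

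The contribution of this note is that the overlap estimate can be reversed, and that the reversed estimate gives the sharp lower bound in both models if one takes reciprocals \emph{before} averaging.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} is the only result of \cite{cdd} that we reprove. Their capacity estimate holds for every choice of angles and has other applications there. Our argument bypasses it and does not recover it.
\end{remark}

\section{Definitions and basic properties}\label{sec:def}

\subsection{The Cantor set and the random models}

Identify $\R^2$ with $\C$, and write $B(z,\rho)$ for a closed disc. We index discs by finite words $\ii$ in the letters $0,1,2,3$, and write $|\ii|$ for the length of $\ii$. Given angles $(\omega_\ii)$, define centers by $z_\varnothing=0$ and
\begin{equation}\label{eq:centers}
z_{\ii j}=z_\ii+(r_k-r_{k+1})\,e^{i(\omega_\ii+j\pi/2)},\qquad k=|\ii|,\quad j\in\{0,1,2,3\}.
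\end{equation}
Put $D_\ii=B(z_\ii,r_{|\ii|})$, $K_n=\bigcup_{|\ii|=n}D_\ii$, and $K=\bigcap_nK_n$. Then $D_{\ii j}\subset D_\ii$. By admissibility,
\begin{equation}\label{eq:siblings}
\tfrac{2\sqrt2}{3}\,r_k\le|z_{\ii j}-z_{\ii l}|\le2r_k\qquad\text{for $|\ii|=k$ and $j\ne l$}.
\end{equation}
In particular, the four children of a disc of positive radius are disjoint.

In the independent model, the $\omega_\ii$ are independent and uniform on $[0,2\pi]$. In the synchronized model, $\omega_\ii=\omega_{|\ii|}$, where $\omega_0,\omega_1,\ldots$ are independent and uniform on $[0,2\pi]$. Let $\E_k$ denote conditional expectation given all the angles $\omega_\jj$ with $|\jj|>k$. In both models, an angle $\omega_\ii$ with $|\ii|=k$ remains uniform under this conditioning.

\subsection{Pieces and their projections}\label{sec:pieces}

Fix $n\ge0$, a direction $\theta$, and one of the two models. For $|\ii|\le n$, define the \emph{piece} $F_\ii$ according to the estimate being proved.
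\begin{itemize}
\item For \eqref{eq:main-Kn}, put $r=r_n>0$ and $F_\ii=K_n\cap D_\ii$.
\item For \eqref{eq:main-Kr}, fix a positive $r\in[r_n,r_{n-1}]$ and put $F_\ii=(K\cap D_\ii)(r/10)$.
\end{itemize}
Thus $F_\varnothing$ is $K_n$ or $K(r/10)$. In either case $r_k\ge r>0$ for $k<n$, so the discs of each generation up to $n$ are disjoint. Set
\[
A_\ii=\proj_\theta(F_\ii),\qquad L_\ii=|A_\ii|,\qquad\text{and, if $|\ii|<n$,}\qquad S_\ii=\sum_{j=0}^3L_{\ii j}.
\]
These lengths depend continuously, hence measurably, on $\theta$ and the angles. We will use three properties, valid in both cases.

\begin{enumerate}
\item \textbf{Branching:} Let $|\ii|=k<n$. Then $A_\ii=\bigcup_jA_{\ii j}$, so
\begin{equation}\label{eq:L-S}
L_\ii\le S_\ii\le4L_\ii.
\end{equation}
Moreover, $r_{k+1}+\frac1{10}r\le(\frac13+\frac1{10})r_k$, so
\begin{equation}\label{eq:size}
F_{\ii j}\subset B\bigl(z_{\ii j},\tfrac{13}{30}r_k\bigr).
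\end{equation}

\item \textbf{Last generation:} If $|\ii|=n$, then $F_\ii$ contains a disc of radius $r/10$ and lies in a disc of radius $11r/10$. Hence
\begin{equation}\label{eq:last}
r/5\le L_\ii\le3r\qquad\text{for }|\ii|=n.
\end{equation}
It follows that $L_\ii\ge r/5$ whenever $|\ii|\le n$.

\item \textbf{Dependence on the angles:} By \eqref{eq:centers}, the set $F_\ii-z_\ii$ is a function of the angles attached to $\ii$ and its descendants, and the function is the same for all words of a given length. So the law of $L_\ii$ depends only on $|\ii|$. Also, $L_{\ii0}$ and $L_{\ii1}$ are equal in the synchronized model and independent in the independent model. Either way,
\begin{equation}\label{eq:correlation}
\E[L_{\ii0}L_{\ii1}]\ge(\E L_{\ii0})^2=\tfrac1{16}(\E S_\ii)^2\qquad\text{for }|\ii|<n.
\end{equation}
\end{enumerate}

\section{The overlap estimate}\label{sec:overlap}

Once the later angles are frozen, changing $\omega_\ii$ only translates the four sets $A_{\ii j}$. Their relative displacements have an explicit density, which is comparable to $1/r_k$ wherever an overlap can occur.

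\begin{lemma}[Length lost to overlaps]\label{lem:overlap}
If $|\ii|=k<n$, then
\begin{equation}\label{eq:overlap}
\frac{L_{\ii0}L_{\ii1}}{2\pi r_k}\le\E_k[S_\ii-L_\ii]\le\frac{S_\ii^2}{2r_k}.
\end{equation}
\end{lemma}

\begin{proof}
Condition on the angles $\omega_\jj$ with $|\jj|>k$. This fixes the sets $X_j=\proj_\theta(F_{\ii j}-z_{\ii j})$. They have measure $L_{\ii j}$, and they lie in $[-\frac{13}{30}r_k,\frac{13}{30}r_k]$ by \eqref{eq:size}.

Let $j\ne l$ and $d=|z_{\ii l}-z_{\ii j}|$. By \eqref{eq:centers}, the displacement $T=\proj_\theta(z_{\ii l}-z_{\ii j})$ equals $d\cos(\omega_\ii+\alpha)$, where $d$ and $\alpha$ are not random. So $T$ has density $p(t)=\frac1\pi(d^2-t^2)^{-1/2}$ on $(-d,d)$. If $|t|\le\frac{13}{15}r_k$, then \eqref{eq:siblings} gives $\frac19r_k^2\le d^2-t^2\le4r_k^2$, and therefore $\frac1{2\pi r_k}\le p(t)\le\frac1{r_k}$. By Fubini's theorem,
\begin{equation}\label{eq:pair}
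\E_k|A_{\ii j}\cap A_{\ii l}|
=\E_k|X_j\cap(X_l+T)|
=\int_{X_j}\int_{X_l}p(x-y)\,dy\,dx
\in\left[\frac{L_{\ii j}L_{\ii l}}{2\pi r_k},\frac{L_{\ii j}L_{\ii l}}{r_k}\right].
\end{equation}

A point lying in exactly $m\ge1$ of the sets $A_{\ii j}$ is counted $m-1$ times in $S_\ii-L_\ii$, and $m-1\le\binom m2$. Hence
\[
|A_{\ii0}\cap A_{\ii1}|\le S_\ii-L_\ii\le\sum_{j<l}|A_{\ii j}\cap A_{\ii l}|.
\]
Apply $\E_k$, and use \eqref{eq:pair} and $\sum_{j<l}L_{\ii j}L_{\ii l}\le\frac12S_\ii^2$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

For $0\le k\le n$, take any word $\ii$ of length $k$ and define
\[
u_k=\frac1{\E L_\ii},\qquad v_k=\E\left[\frac1{L_\ii}\right].
\]
By Jensen's inequality, $u_k\le v_k$. In the next two subsections, $|\ii|=k<n$.

\subsection{The lower bound: reciprocals before averaging}

By \eqref{eq:identity}, the inequality between the harmonic and arithmetic means, and \eqref{eq:L-S},
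\[
\frac1{L_\ii}
=\frac1{S_\ii}+\frac{S_\ii-L_\ii}{L_\ii S_\ii}
\le\frac1{16}\sum_{j=0}^3\frac1{L_{\ii j}}+\frac{4(S_\ii-L_\ii)}{S_\ii^2}.
\]
The sum $S_\ii$ is determined by the angles $\omega_\jj$ with $|\jj|>k$. So Lemma~\ref{lem:overlap} shows that $\E_k$ of the last term is at most $2/r_k$. Taking expectations gives
\begin{equation}\label{eq:v}
v_k\le\frac{v_{k+1}}4+\frac2{r_k}.
\end{equation}

\subsection{The upper bound: reciprocals after averaging}

By \eqref{eq:identity}, Lemma~\ref{lem:overlap}, and \eqref{eq:L-S},
\[
\frac1{\E L_\ii}
=\frac1{\E S_\ii}+\frac{\E[S_\ii-L_\ii]}{\E L_\ii\,\E S_\ii}
\ge\frac1{\E S_\ii}+\frac{\E[L_{\ii0}L_{\ii1}]}{2\pi r_k\,(\E S_\ii)^2}.
\]
Since $\E S_\ii=4/u_{k+1}$, it follows from \eqref{eq:correlation} that
\begin{equation}\label{eq:u}
u_k\ge\frac{u_{k+1}}4+\frac1{32\pi r_k}.
\end{equation}

\subsection{Summing over the generations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
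In both cases of Section~\ref{sec:pieces}, the right-hand side of the desired estimate is $1/G$, where
\[
G=\sum_{k=0}^{n-1}\frac1{4^kr_k}+\frac1{4^nr}.
\]
Multiply \eqref{eq:v} and \eqref{eq:u} by $4^{-k}$ and sum over $0\le k<n$. Both sums telescope. Since $u_n\ge1/(3r)$ and $v_n\le5/r$ by \eqref{eq:last}, we obtain
\[
\frac G{32\pi}\le u_0\le v_0\le5G.
\]
Thus $\frac1{5G}\le\E|\proj_\theta(F_\varnothing)|\le\frac{32\pi}G$ for every $\theta$, and integration over $\theta$ gives
\[
\frac\pi{5G}\le\E[\Fav(F_\varnothing)]\le\frac{32\pi^2}G.
\]

When $F_\varnothing=K_n$, this is \eqref{eq:main-Kn}. When $F_\varnothing=K(r/10)$, note that $\proj_\theta(K(r))=\proj_\theta(K)+[-r,r]$ is a union of ten translates of $\proj_\theta(F_\varnothing)=\proj_\theta(K)+[-\frac r{10},\frac r{10}]$. Therefore
\[
\Fav(F_\varnothing)\le\Fav(K(r))\le10\Fav(F_\varnothing),
\]
and \eqref{eq:main-Kr} follows.
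\end{proof}

\begin{thebibliography}{CDDN26}

\bibitem[Bon19]{bongers}
R.~Bongers, \emph{Geometric bounds for Favard length}, Proc. Amer. Math. Soc. \textbf{147} (2019); arXiv:1711.09858.

\bibitem[BV10]{bv}
M.~Bateman and A.~Volberg, \emph{An estimate from below for the Buffon needle probability of the four-corner Cantor set}, Math. Res. Lett. \textbf{17} (2010), no.~5, 959--967.

\bibitem[CDDN26]{cdd}
A.~Chang, D.~D\k{a}browski, and G.~Del Nin, \emph{Favard length of non-homogeneous random disc-like Cantor sets}, arXiv:2609.33557.

\bibitem[CSS25]{css}
A.~Chang, P.~Shmerkin, and V.~Suomala, \emph{Sharp Favard length of random Cantor sets}, arXiv:2512.17753.

\bibitem[Ker17]{kersting}
G.~Kersting, \emph{A unifying approach to branching processes in varying environments}, arXiv:1703.01960.

\bibitem[LCZ26]{lcz}
H.~Liu, Y.~Chen, and A.~Zhang, \emph{Planar Kakeya averages and restricted Radon transforms with general direction measures}, arXiv:2612.50613.

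\bibitem[Lyo92]{lyons}
R.~Lyons, \emph{Random walks, capacity and percolation on trees}, Ann. Probab. \textbf{20} (1992), no.~4, 2043--2088.

\bibitem[Mat90]{mattila}
P.~Mattila, \emph{Orthogonal projections, Riesz capacities, and Minkowski content}, Indiana Univ. Math. J. \textbf{39} (1990), no.~1, 185--198.

\bibitem[PS02]{ps}
Y.~Peres and B.~Solomyak, \emph{How likely is Buffon's needle to fall near a planar Cantor set?}, Pacific J. Math. \textbf{204} (2002), no.~2, 473--496.

\bibitem[VV22]{vv}
D.~Vardakis and A.~Volberg, \emph{The Buffon's needle problem for random planar disk-like Cantor sets}, arXiv:2205.14559.

\bibitem[Zha20]{zhang}
S.~Zhang, \emph{The exact power law for Buffon's needle landing near some random Cantor sets}, Rev. Mat. Iberoam. \textbf{36} (2020); arXiv:1801.06904.

\end{thebibliography}

\end{document}
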